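\documentclass[onecolumn]{aa}
\usepackage[varg]{txfonts}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mom}{\mathcal{M}}
\newcommand{\Gain}{\mathcal{G}}
\newcommand{\Tin}{T_{\mbox{\scriptsize in-band}}}

\begin{document}

\title{Bodies on eccentric and inclined orbits around the Galactic Center
black hole and their time in the LISA band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract
{}
{Compact objects and brown dwarfs on circular equatorial orbits around Sgr~A*
are known to remain detectable by LISA for some $10^5$~years. We extend this
result to eccentric and inclined orbits and find how much longer such a
source can last.}
{For any bound Kerr geodesic, we enclose the orientation-averaged
signal-to-noise ratio between two expressions built from three moments of the
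emitted spectrum. These moments are evaluated by post-Newtonian (PN) methods,
with no expansion in the eccentricity.}
{We obtain closed-form lower and upper bounds on the time in band. At leading
PN order, for masses $\mu$ from $0.06$ to $10\,M_\odot$ and entry
eccentricities $e\leqslant 0.98$, the lower bound is smallest for a circular
orbit. It exceeds $10^6$~years for $0.9\leqslant e\leqslant 0.98$, about ten
times the circular value. No eccentricity gives a gain above $17.4$ with
respect to the low-frequency circular value. An inspiral rate $\Gamma$ thus
sustains on average at most
$5.1\times 10^6\,{\rm yr}\times\Gamma\,(\mu/M_\odot)^{-3/11}$ detectable
sources, bursts included. We also derive the 1PN, spin-orbit, and tail
corrections to the gain, for any eccentricity and inclination.}
{}

\maketitle

\section{Introduction}

The Laser Interferometer Space Antenna (LISA) will be sensitive to orbital
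motion around Sgr~A*, the massive black hole (MBH) of our Galaxy. We adopt for
its mass and distance
\beq \label{e:SgrA}
  M = 4.10\times 10^6\,M_\odot \quad\mbox{and}\quad r = 8.12\;{\rm kpc},
\eeq
so that $M = 20.19\;{\rm s}$ in the units $G=c=1$ used throughout. Sgr~A* is
so close that a solar mass on a circular orbit becomes detectable at a radius
$r_0\simeq 44M$. The wave frequency is then
\beq
  f = \frac{1}{\pi M}\left(\frac{M}{r_0}\right)^{3/2}\simeq 0.05\;{\rm mHz}.
\eeq
In this range the noise power spectral density falls as $f^{-6}$, which
strongly favors the high harmonics of an eccentric orbit. On the other hand,
eccentricity speeds up the decay at a given orbital period. The balance of the
two effects fixes the time $\Tin$ during which a source is detectable, and
with it the chance that LISA sees one.

Freitag (2003) drew attention to low-mass stars around Sgr~A* as LISA sources,
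and Barack \& Cutler (2004) evaluated the signal-to-noise ratio (S/N) of such
a star $10^6$~yr before its plunge. Berry \& Gair (2013) studied the bursts
emitted at single periastron passages. Gourgoulhon et al. (2019, hereafter
G19) treated circular equatorial orbits in full general relativity. With a
threshold of ten on the one-year S/N, they obtained $\Tin\sim 10^5$~yr for
stellar black holes and up to $5\times10^5$~yr for brown dwarfs. They left
generic orbits as an open problem. Amaro-Seoane (2019) summed the quadrupolar
harmonics of selected eccentric brown dwarf inspirals and found that the
threshold is reached some $2\times10^6$~yr before the plunge. Eccentric
populations of primordial and stellar black holes were considered by Bondani
et al. (2023) and Amaro Seoane et al. (2024). More recently, Wang et al.
(2026) have built a search pipeline for brown dwarfs, and Caputo \& Domcke
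(2026) have constrained the burst rate by astrometry.

Outside the Galactic Center context, Miller (2002) compared eccentric binaries
at equal merger time, numerically and with an early noise curve. Randall et
al. (2022) traded powers of the frequency for time derivatives of the
quadrupole waveform. They thereby obtained the S/N in closed form for noise
proportional to $f^{2}$, $f^0$ or $f^{-4}$.

For eccentric orbits, these works rest on numerical sums for chosen parameters
or on approximate formulas. To our knowledge, no two-sided bound on $\Tin$ is
known for a whole range of masses and eccentricities. We derive one here, by
combining the device of Randall et al. with a convexity property of the
complete instrumental noise curve. We also derive a ceiling valid for all
eccentricities and the first relativistic corrections, which contain the
dependence on the spin and the inclination.

The article is organized as follows. Section~\ref{s:gw} introduces the moments
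of the spectrum, which are computed in Appendix~\ref{s:moments}. They are
turned into bounds on the S/N in Sect.~\ref{s:SNR}. Section~\ref{s:decay}
deals with the inspiral and establishes the bounds on $\Tin$, with some
elementary inequalities deferred to Appendix~\ref{s:ineq}. Astrophysical
sources are examined in Sect.~\ref{s:sources}, and the scope of the results in
Sect.~\ref{s:concl}. All our numerical values are evaluations of the formulas
displayed in the text.

\section{Gravitational waves from a generic orbit} \label{s:gw}

We model Sgr~A* as a Kerr black hole of spin parameter $a$, with
$0\leqslant a<M$. A point mass $\mu\ll M$ follows a bound geodesic whose
turning points lie at the Boyer-Lindquist radii $p/(1\pm e)$. Its inclination
is defined by $\cos\iota = L_z/(L_z^2+C)^{1/2}$, where $C$ is the Carter
constant. We set
\beq
  x\equiv e^2,\qquad \eps\equiv 1-e^2,\qquad y\equiv \frac{M}{p},\qquad
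  s\equiv \frac{a}{M}\,y^{3/2}\cos\iota ,
\eeq
and denote $\ud/\ud x$ by a prime.

\subsection{Moments of the spectrum}

The radiation from a bound geodesic has a discrete spectrum. Let $L_\omega$ be
the power carried to infinity at the angular frequency $\omega>0$. We define
the \emph{moments}
\beq
  \Mom_n \equiv \sum_\omega \omega^n L_\omega ,
\eeq
the first of which, $\Mom_0$, is the luminosity. By Parseval's identity, the
even moments are time averages:
\beq \label{e:Parseval}
  \Mom_{2j-2} = \frac{r^2}{16\pi}\oint
  \left\langle \bigl|\partial_t^{\,j}(h_+-\ui h_\times)\bigr|^2\right\rangle
  \ud\Omega .
\eeq
They can therefore be computed without knowing any individual harmonic.

\subsection{Moments for distant orbits ($p\gg M$)}

Through 1.5PN order one has (Appendix~\ref{s:moments})
\beq \label{e:Mn}
  \Mom_n = \frac{32}{5}\left(\frac{\mu}{M}\right)^2 y^5\eps^{3/2}
  \left(\frac{2y^{3/2}}{M}\right)^n
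  \left[P_n + y\,Q_n + s\,S_n + 4\pi y^{3/2}P_{n+1} + O(y^2)\right],
\eeq
where $P_n$, $Q_n$ and $S_n$ depend only on $x$. The term in $P_{n+1}$ is the
wave tail, which multiplies each $L_\omega$ by $1+2\pi M\omega$ (Blanchet \&
Sch\"afer 1993). We shall need
\begin{subequations} \label{e:Pn}
\begin{align}
 P_2 &= 1+\tfrac{85}{6}x+\tfrac{5171}{192}x^2+\tfrac{1751}{192}x^3
        +\tfrac{297}{1024}x^4 ,\\
 P_4 &= 1+\tfrac{16579}{384}x+\tfrac{459595}{1536}x^2+\tfrac{847853}{1536}x^3
        +\tfrac{3672745}{12288}x^4+\tfrac{1997845}{49152}x^5
        +\tfrac{41325}{65536}x^6 ,\\
 P_6 &= 1+\tfrac{86207}{768}x+\tfrac{192133}{96}x^2+\tfrac{21418885}{2048}x^3
        +\tfrac{5050405}{256}x^4+\tfrac{465472553}{32768}x^5 \notag\\
     &\quad +\tfrac{60415733}{16384}x^6+\tfrac{71973111}{262144}x^7
        +\tfrac{1341375}{524288}x^8 .
\end{align}
\end{subequations}
These sums over the spectrum of Peters \& Mathews (1963) are already known,
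because they govern the leading logarithms of the PN luminosity (Arun et al.
2008; Munna \& Evans 2019). The ratios $P_4/P_2$ and $P_6/P_4$ increase with
$x$, since the ratios of corresponding coefficients increase with the degree.
In particular $P_6/P_4<41$.

The relativistic corrections to the fourth moment are
\begin{subequations} \label{e:QS}
\begin{align}
 Q_4 &= 1.771-109.8x-1949x^2-5767x^3-3986x^4-222.2x^5+125.7x^6+3.486x^7,\\
 S_4 &= -\left(10.01+334.5x+2079x^2+4876x^3+5713x^4+2821x^5+396.2x^6
        +6.523x^7\right).
\end{align}
\end{subequations}
Both are complete polynomials, with the exact coefficients listed in
Table~\ref{t:coef}. The tail term is controlled by the Cauchy-Schwarz and
H\"older inequalities $P_5^2\leqslant P_4P_6$ and $P_4^3\leqslant P_2P_5^2$,
which give
\beq \label{e:P5}
  (P_4/P_2)^{1/2}\leqslant P_5/P_4\leqslant (P_6/P_4)^{1/2}.
\eeq

\section{Signal-to-noise ratio in LISA} \label{s:SNR}

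\subsection{Bounds for an arbitrary orbit}

Over an observation time $T$, a spectral line with polarization amplitudes
$H_+$ and $H_\times$ adds $T(H_+^2+H_\times^2)/S_{\rm n}$ to the squared S/N,
where $S_{\rm n}$ is the sky and polarization averaged sensitivity (G19). We
call $\rho^2$ the mean of the squared S/N over the direction of the observer
and over the starting date of the observation. The second average removes the
cross terms between lines of the whitened signal, whatever the orbital period.
Since the angular mean of $H_+^2+H_\times^2$ is $8L_\omega/(r\omega)^2$, we get
\beq \label{e:rho}
  \rho^2 = \frac{8T}{r^2}\sum_\omega \frac{L_\omega}{\omega^2S_{\rm n}} .
\eeq
Following G19, we take $T=1$~yr and say that a source is in band when
$\rho\geqslant10$.

We use the instrumental sensitivity of Robson et al. (2019), in the form where
the factor $2[1+\cos^2(f/f_*)]$ is replaced by its upper bound $4$. With
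$\omega_{\rm a}\equiv 2\pi\times0.4\;{\rm mHz}$ and
$\xi\equiv\omega^2/\omega_{\rm a}^2$, it reads
\beq \label{e:noise}
  S_{\rm n} = \frac{S_*}{\omega^6}\,\sigma(\xi),\qquad
  \sigma(\xi) = \left[(1+\xi)\left(1+\frac{\xi^2}{20^4}\right)
   +0.156\,\xi\left(1+\frac{\xi^2}{5^4}\right)\right]
   \left(1+2.63\times10^{-4}\,\xi\right),
\eeq
where $S_*=1.213\times10^{-52}\;{\rm s}^{-5}$. One reads off
\beq \label{e:sigma}
  \sigma\geqslant 1+1.15\,\xi\ \ (\xi\geqslant0),\qquad
  \sigma\leqslant 1+1.2\,\xi\ \ (\xi\leqslant12),\qquad
  \frac{\ud\ln\sigma}{\ud\ln\xi}<\frac{11}{3}\ \ (\xi\leqslant7000).
\eeq

The key property is that $1/\sigma$ is convex for $\xi\geqslant0$. To see
this, write the square bracket in Eq.~(\ref{e:noise}) as
$q=1+q_1\xi+q_2\xi^2+q_3\xi^3$, with $q_1=1.156$, $q_2=20^{-4}$ and
$q_3<3\times10^{-4}$. Then
\beq
  q^3\frac{\ud^2}{\ud\xi^2}\frac1q = 2(q_1^2-q_2)+6(q_1q_2-q_3)\xi
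  +6(q_2^2+q_1q_3)\xi^2+16q_2q_3\xi^3+12q_3^2\xi^4
  \geqslant 2+6q_3(\xi^2-\xi)>0 .
\eeq
Hence $1/\sigma$ is a product of two positive, decreasing and convex
functions, and such a product is convex.

The sum in Eq.~(\ref{e:rho}) equals $S_*^{-1}\sum\omega^4L_\omega/\sigma$.
Jensen's inequality for $1/\sigma$, with the weights $\omega^4L_\omega/\Mom_4$,
bounds it from below. To bound it from above, we use the first inequality in
(\ref{e:sigma}) and apply Jensen's inequality to the concave function
$\xi/(1+1.15\,\xi)$, with the weights $\omega^2L_\omega/\Mom_2$. The result is
\beq \label{e:sandwich}
  \frac{\Mom_4}{\sigma(\xi_4)}\;\leqslant\;\frac{r^2S_*}{8T}\,\rho^2
  \;\leqslant\;\frac{\Mom_4}{1+1.15\,\xi_2},
  \qquad\mbox{with}\qquad
  \xi_n\equiv\frac{\Mom_{n+2}}{\omega_{\rm a}^2\,\Mom_n}.
\eeq
No PN approximation has entered Eq.~(\ref{e:sandwich}). It holds for any spin
and any bound geodesic, with all multipoles and harmonics included.

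\subsection{Entry in the band} \label{s:entry}

Let us insert the leading term of Eq.~(\ref{e:Mn}) into
Eq.~(\ref{e:sandwich}). We find $\xi_n=1553\,y^3P_{n+2}/P_n$ and
\beq \label{e:p0}
  \frac{8T}{r^2S_*}\Mom_4 = 100\left(\frac{p_0}{p}\right)^{11},\qquad
  p_0\equiv r_{\rm c}\,w^{1/11},\qquad w\equiv\eps^{3/2}P_4 ,
\eeq
where
\beq \label{e:rc}
  r_{\rm c}\equiv\left(\frac{1024}{125}\,\frac{\mu^2M^5T}{r^2S_*}\right)^{1/11}
  = 43.63\,M\left(\frac{\mu}{M_\odot}\right)^{2/11}.
\eeq
Thus $p_0$ is the value of $p$ at the threshold for a pure $f^{-6}$ noise. The
departure from this power law is measured by
\beq
  \kappa_-\equiv1864\left(\frac{M}{p_0}\right)^3\frac{P_6}{P_4}
  \qquad\mbox{and}\qquad
  \kappa_+\equiv1785\left(\frac{M}{p_0}\right)^3\frac{P_4}{P_2}.
\eeq
Provided that $\kappa_-\leqslant6$, we have
\beq \label{e:entry}
  \rho\geqslant10\ \ \mbox{for}\ \
  6M\leqslant p\leqslant p_-\equiv\frac{p_0}{(1+\kappa_-)^{1/8}},
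  \qquad
  \rho<10\ \ \mbox{for}\ \ p>p_+\equiv\frac{p_0}{(1+\kappa_+)^{1/11}} .
\eeq
Indeed, with $\lambda\equiv p/p_0$, Eq.~(\ref{e:sandwich}) gives
\beq
  \lambda^{11}+\kappa_+\lambda^8\;\leqslant\;100/\rho^2\;\leqslant\;
  \lambda^{11}\sigma(\xi_4).
\eeq
The left-hand side increases with $\lambda$ and is at least
$(1+\kappa_+)\lambda^{11}=1$ at $p=p_+$. The right-hand side is strictly
increasing for $p\geqslant6M$, by the last inequality in (\ref{e:sigma}) and
$\xi_4\propto\lambda^{-3}$. At $p=p_-$ one has
$\xi_4\leqslant\kappa_-(1+\kappa_-)^{3/8}/1.2<12$, so that this side is at most
$\lambda^{11}+\kappa_-\lambda^8\leqslant(1+\kappa_-)\lambda^8=1$. This proves
(\ref{e:entry}).

It is shown in Appendix~\ref{s:ineq} that
\beq \label{e:domain}
  \kappa_-<4.4\quad\mbox{and}\quad p_-(e)\geqslant p_-(0)>25.8\,M
  \qquad\mbox{for}\quad \mu\geqslant0.06\,M_\odot,\quad e\leqslant0.98 .
\eeq
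These bodies therefore enter the band at small $y$, where the expansion
(\ref{e:Mn}) applies.

\section{Orbital decay and time in band} \label{s:decay}

We now let the orbit evolve adiabatically, with gravitational radiation as the
only cause of change.

\subsection{Secular evolution}

For an equatorial orbit, the energy and angular momentum are
\beq
  E/\mu=1-\tfrac12\eps y+\tfrac38\eps^2y^2-\eps^2ys,\qquad
  L_z/\mu=(Mp)^{1/2}\left[1+(3+x)\left(\tfrac12y-s\right)\right]
\eeq
to the required order. Balancing their rates of change against the fluxes in
Eqs.~(32)--(35) of Sago \& Fujita (2016) yields
\beq \label{e:evol}
  \dot p=-\frac{64}{5}\frac{\mu M^2}{p^3}\eps^{3/2}
     \left(\alpha_0+y\alpha_1+s\alpha_{\rm s}+y^{3/2}\alpha_{\rm t}\right),
  \qquad
  \dot x=-\frac{608}{15}\frac{\mu M^2}{p^4}\eps^{3/2}x
     \left(\beta_0+y\beta_1+s\beta_{\rm s}+y^{3/2}\beta_{\rm t}\right),
\eeq
with
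\beq \label{e:ab}
\begin{aligned}
 \alpha_0&=1+\tfrac78x, &
 \beta_0&=1+\tfrac{121}{304}x,\\
 \alpha_1&=-\tfrac{743}{336}-\tfrac{55}{21}x+\tfrac{8539}{2688}x^2, &
 \beta_1&=-\tfrac{6849}{2128}-\tfrac{2325}{2128}x+\tfrac{22579}{17024}x^2,\\
 \alpha_{\rm s}&=-\tfrac{133}{12}-\tfrac{379}{24}x-\tfrac{475}{96}x^2, &
 \beta_{\rm s}&=-\tfrac{879}{76}-\tfrac{699}{76}x-\tfrac{1313}{608}x^2,\\
 \alpha_{\rm t}&\simeq\pi\left(4+\tfrac{97}{8}x+\tfrac{49}{32}x^2
    -\tfrac{49}{4608}x^3\right),\quad &
 \beta_{\rm t}&\simeq\pi\left(\tfrac{985}{152}+\tfrac{5969}{608}x
    +\tfrac{24217}{29184}x^2\right).
\end{aligned}
\eeq
Only the two tail functions are truncated series. The same equations hold for
inclined orbits, because a scalar depends on the spin only through
$a\cos\iota$ at linear order (cf. Appendix~\ref{s:moments} and Ryan 1996). The
drift of $\iota$ is itself proportional to $a$ and matters only at higher
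order.

\subsection{Life time}

At leading order, the time left until $p$ formally vanishes is (Peters 1964)
\beq \label{e:Tlife}
  T_{\rm life}=\frac{5}{256}\,\frac{p^4}{\mu M^2}\,\tau(x).
\eeq
The condition $\dot T_{\rm life}=-1$ shows that $\tau$ is the solution,
regular at $x=0$, of
\beq \label{e:ODE}
  \mathcal{L}\tau\equiv\alpha_0\,\tau+\tfrac{19}{24}\,x\beta_0\,\tau'
  =\eps^{-3/2}.
\eeq
The integrating factor of $\mathcal{L}$ is positive and vanishes at $x=0$.
Consequently a regular function $F$ with $\mathcal{L}F\geqslant0$ is
nonnegative. The function $V=\eps^{-3/2}/\alpha_0$ is increasing, so that
$\mathcal{L}V\geqslant\eps^{-3/2}$ and $\tau\leqslant V$. By
Eq.~(\ref{e:ODE}), this means
\beq \label{e:mono}
  \tau'\geqslant0,\qquad\tau\geqslant\tau(0)=1 .
\eeq
The same comparison argument gives (Appendix~\ref{s:ineq})
\beq \label{e:tau}
  0.982\,\bar\tau\leqslant\tau\leqslant1.004\,\bar\tau,\qquad
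  \bar\tau\equiv\frac{1.8}{\eta}-2.3+2.1\,\eta-0.6\,\eta^2,\qquad
  \eta\equiv\sqrt{1-e^2},
\eeq
for all $e<1$. A numerical fit of similar accuracy was given by Mandel (2021).

\subsection{Time in band} \label{s:Tin}

Let us introduce
\beq \label{e:gain}
  T_{\rm c}\equiv\frac{5\,r_{\rm c}^4}{256\,\mu M^2}
  =1.857\times10^5\left(\frac{\mu}{M_\odot}\right)^{-3/11}{\rm yr}
  \qquad\mbox{and}\qquad
  \Gain(e)\equiv\left(\eps^{3/2}P_4\right)^{4/11}\tau .
\eeq
The life time at $p=p_0$ is $\Gain T_{\rm c}$, and $\Gain(0)=1$. We call
$\Gain$ the \emph{gain}. It is independent of the masses, the distance and the
detection threshold.

To keep the lower bound away from the final strong-field stage, we stop
counting at $p_1\equiv15M$. We define the entry in the band as the last
instant before $p=p_1$ at which $\rho=10$, and $\Tin$ as the time spent in
band from then on. Let $e$ be the eccentricity at the entry, and assume
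$\mu\geqslant0.06\,M_\odot$ and $e\leqslant0.98$.

The eccentricity decreases during the inspiral, so
Eqs.~(\ref{e:entry})--(\ref{e:domain}) give $\rho>10$ at $p=p_1$. The source
is thus in band during the whole interval. At the entry, $p$ lies between
$p_-$ and $p_+$. At $p_1$, the function $\tau$ is no larger than at the entry,
by Eq.~(\ref{e:mono}). Equation~(\ref{e:Tlife}) then leads to our main result:
\beq \label{e:main}
  \Gain\,T_{\rm c}\left[\frac{1}{(1+\kappa_-)^{1/2}}
   -\left(\frac{p_1}{p_0}\right)^4\right]
  \;\leqslant\;\Tin\;\leqslant\;
  \frac{\Gain\,T_{\rm c}}{(1+\kappa_+)^{4/11}} .
\eeq
The left-hand side is proportional to $\tau\,(p_-^4-p_1^4)$. By
Eqs.~(\ref{e:domain}) and (\ref{e:mono}), it is smallest for $e=0$.

The gain itself is bounded. The derivative of $\eta^{12/11}\bar\tau$ has the
sign of $1.8-27.6\eta+48.3\eta^2-20.4\eta^3$, whose roots in $[0,1]$ are
$0.075$ and $0.78$. Hence $\eta^{12/11}\bar\tau\leqslant1.296$. With
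$P_4\leqslant P_4(1)<1235.6$, we obtain
\beq \label{e:Gmax}
  \Gain(e)\leqslant1.004\times13.32\times1.296<17.4
  \qquad(0\leqslant e<1).
\eeq
This constant is within $4\%$ of the best possible one, since
Eq.~(\ref{e:tau}) gives $\Gain>16.8$ at $\eta=0.07$. Finally,
Eqs.~(\ref{e:sandwich}) and (\ref{e:p0}) imply
$\rho^2\leqslant100\,(p_0/p)^{11}$, whence
\beq \label{e:ceiling}
  \rho^2\leqslant100\left(\frac{T_{\rm max}}{T_{\rm life}}\right)^{11/4},
  \qquad
  T_{\rm max}\equiv17.4\,T_{\rm c}\simeq3.2\times10^6
  \left(\frac{\mu}{M_\odot}\right)^{-3/11}{\rm yr}.
\eeq
At leading order, no inspiral spends more than $T_{\rm max}$ in band, whatever
its eccentricity.

\subsection{Relativistic corrections} \label{s:PN}

At 1.5PN order, $\tau$ in Eq.~(\ref{e:Tlife}) becomes
$\tau\,(1+yR_1+sR_{\rm s}+y^{3/2}R_{\rm t})$. Corrections of this kind to the
inspiral time have been studied by Will \& Maitra (2017) and Zwick et al.
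(2021). Here we need to bound them. Expanding $\dot T_{\rm life}=-1$ with
Eq.~(\ref{e:evol}) gives, for $i=1,{\rm s},{\rm t}$,
\beq \label{e:R}
  \tfrac{19}{24}x\beta_0\tau\,R_i'
  +\left(\nu_i\,\alpha_0\tau+\tfrac{19}{24}x\beta_0\tau'\right)R_i
  =-\alpha_i\tau-\tfrac{19}{24}x\beta_i\tau' ,
\eeq
where $\nu_1=3/4$ and $\nu_{\rm s}=\nu_{\rm t}=5/8$. This linear equation
determines the regular solution by quadrature. Since $\tau'\geqslant0$, that
solution is an average, with positive weights, of the values of
$-\alpha_i/(\nu_i\alpha_0)$ and $-\beta_i/\beta_0$ on $[0,x]$. It equals the
first ratio at $x=0$ and tends to the second as $x\to1$. From
Eq.~(\ref{e:ab}) we deduce
\beq \label{e:Rbounds}
  1.17<R_1<3.22,\qquad 11.5<R_{\rm s}<27.16,\qquad -47.4<R_{\rm t}<-20 ,
\eeq
the last bounds being as accurate as the two tail series.

A small relative change $\delta$ of $\Mom_4$ shifts $p_0$ by the relative
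amount $\delta/11$, and $p_0^4$ by $4\delta/11$. The corrected gain is
therefore
\beq \label{e:GPN}
  \Gain_{\rm 1.5PN}=\Gain(e)\left[1+c_1\,y
  +\left(c_{\rm t}+c_{\rm s}\,\frac aM\cos\iota\right)y^{3/2}+O(y^2)\right],
  \qquad y=\frac{M}{p_0},
\eeq
with
\beq
  c_1=R_1+\frac{4}{11}\frac{Q_4}{P_4},\qquad
  c_{\rm s}=R_{\rm s}+\frac{4}{11}\frac{S_4}{P_4},\qquad
  c_{\rm t}=R_{\rm t}+\frac{16\pi}{11}\frac{P_5}{P_4}.
\eeq
At the two ends of the eccentricity range, we find
\beq \label{e:ends}
\begin{aligned}
  e=0:&\quad c_1=3.59, && c_{\rm s}=14.1, && c_{\rm t}=-15.5,\\
  e\to1:&\quad c_1=-1.37, && c_{\rm s}=11.6, && -16.2<c_{\rm t}<-9.2,
\end{aligned}
\eeq
where Eq.~(\ref{e:P5}) has been used. For intermediate $e$, we note that a
polynomial is positive on $[0,1]$ if all the partial sums of its coefficients
are. This shows that $-10<Q_4/P_4<1.8$ and $-14<S_4/P_4<-6$. Hence
\beq \label{e:cbounds}
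  -2.5<c_1<3.9\quad\mbox{and}\quad 6<c_{\rm s}<25\quad(0\leqslant e<1),
  \qquad -28<c_{\rm t}<10\quad(e\geqslant0.9).
\eeq
As $c_{\rm s}>0$, the spin increases the gain of prograde orbits and reduces
that of retrograde ones, at every eccentricity.

The circular limit can be tested against Table~3 of G19. For an orbit seen
face-on, the squared S/N is $5/2$ times its angular mean. For
$\mu=10\,M_\odot$, Eqs.~(\ref{e:rc}) and (\ref{e:gain}) then give an entry
radius of $72.1M$ and a time of $1.38\times10^5$~yr, where G19 list $72.0M$
and $1.38\times10^5$~yr. For their white dwarf, which enters at $41.5M$,
Eq.~(\ref{e:GPN}) gives an increase of $5\%$ between $a=0$ and $a=0.98M$.
Their fully relativistic value is $6\%$.

\section{Potential sources} \label{s:sources}

\subsection{Compact objects}

The bounds (\ref{e:main}) are evaluated in Table~\ref{t:times} for four of the
objects considered by G19. The time in band is almost four times the circular
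one at $e=0.5$, and about ten times at $e=0.9$.

\begin{table}
\caption{Functions of the entry eccentricity $e$ (upper part, with $\Gain$
evaluated from $\bar\tau$) and leading-order bounds (\ref{e:main}) on $\Tin$
in units of $10^5$~yr (lower part). The bounds include the margins of
Eq.~(\ref{e:tau}) and are rounded outwards. The last column recalls the
circular values of G19 for $a=0$, seen edge-on and face-on.}
\label{t:times}
\centering
\begin{tabular}{lccccc}
\hline\hline
$e$ & 0 & 0.5 & 0.9 & 0.98 & G19\\
\hline
$P_4$ & 1 & 40.33 & 668.6 & 1095 & \\
$P_4/P_2$ & 1 & 6.33 & 19.04 & 22.93 & \\
$P_6/P_4$ & 1 & 10.15 & 32.17 & 38.99 & \\
$p_0/r_{\rm c}$ & 1 & 1.346 & 1.440 & 1.216 & \\
$\Gain$ & 1 & 3.76 & 11.32 & 15.63 & \\
\hline
brown dwarf, $0.062\,M_\odot$ & 3.3--3.9 & 11--14 & 29--38 & 30--47 & 2.59, 4.98\\
white dwarf, $0.5\,M_\odot$ & 2.1--2.3 & 7.7--8.3 & 21--24 & 25--32 & 1.55, 3.00\\
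neutron star, $1.4\,M_\odot$ & 1.6--1.7 & 5.9--6.3 & 17--19 & 21--25 & 1.18, 2.35\\
black hole, $10\,M_\odot$ & 0.98--1.0 & 3.6--3.8 & 10.6--11.2 & 14--16 & 0.648, 1.38\\
\hline
\end{tabular}
\end{table}

The million-year level is reached on a whole domain of parameters. On
$0.9\leqslant e\leqslant0.98$, both $P_4$ and $\eta^{12/11}\bar\tau$ increase
with $e$, so that $\Gain>11.1$. On the same interval $p_0$ decreases and
$\kappa_-$ increases (Appendix~\ref{s:ineq}), so that the square bracket in
Eq.~(\ref{e:main}) is smallest at $e=0.98$. We write the lower bound as
\beq
  \Gain\times\frac{T_{\rm c}}{(1+\kappa_-)^{1/2}}\times
  \left[1-\left(\frac{p_1}{p_-}\right)^4\right].
\eeq
The second factor decreases with $\mu$, because
$T_{\rm c}\propto r_{\rm c}^{-3/2}$ and $\kappa_-\propto r_{\rm c}^{-3}$. The
third one increases with $\mu$. Between $0.5$ and $10\,M_\odot$, they exceed
$0.92\times10^5$~yr and $0.986$ respectively. Between $0.06$ and
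$0.5\,M_\odot$, they exceed $1.7\times10^5$~yr and $0.88$. We conclude that,
at leading order,
\beq \label{e:Myr}
  \Tin>10^6\;{\rm yr}\qquad\mbox{for}\quad
  0.06\leqslant\mu/M_\odot\leqslant10\quad\mbox{and}\quad
  0.9\leqslant e\leqslant0.98 .
\eeq

By Eq.~(\ref{e:cbounds}), the relative 1.5PN correction to the gain in this
domain is above $-2.5y-53y^{3/2}$, for any spin and inclination. It lowers the
gain by at most $22\%$ for the white dwarf, $17\%$ for the neutron star and
$11\%$ for the black hole. With the coefficients (\ref{e:ends}) for $e\to1$,
the largest reductions are about half of these.

\subsection{Brown dwarfs}

For a brown dwarf, we must check that the Roche limit is not met before
$p=p_1$. At leading order, Eq.~(\ref{e:evol}) gives
\beq
  \frac{12}{19}\leqslant\frac{\ud\ln p}{\ud\ln e}
  =\frac{12\,\alpha_0}{19\,\beta_0}\leqslant\frac{72}{85}.
\eeq
The first inequality shows that the periastron $p/(1+e)$ decreases during the
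inspiral. The second one, with Eq.~(\ref{e:domain}), shows that the
eccentricity at $p_1$ is below $(15/25.8)^{85/72}<0.53$. The periastron thus
stays above $9.8M$, while the Roche radius of the $0.062\,M_\odot$ model of
G19 is below $7.9M$.

Assuming that this radius can be applied at periastron, the brown dwarf spends
$2.9$ to $4.7$~Myr in band at $e=0.9$ and $e=0.98$. The 1.5PN terms lower its
gain by less than $40\%$. These times are comparable to the one obtained by
Amaro-Seoane (2019) for particular orbits.

\subsection{Main-sequence stars}

G19 found that stars heavier than about $2.5\,M_\odot$ reach their Roche radius
$r_{\rm R}$ before they become detectable. Eccentricity does not remove this
obstacle. For each $k$, the coefficient of $e^{2k}$ in $P_4$ is at most the
sum of those of $e^{2k-1}$ and $e^{2k}$ in $(1+e)^{11}$. Therefore
$P_4\leqslant(1+e)^{11}$, and the periastron of any source in band obeys
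\beq
  \frac{p}{1+e}\leqslant\frac{p_0}{1+e}\leqslant r_{\rm c}\,(1-e^2)^{3/22}.
\eeq
A star with $r_{\rm R}>r_{\rm c}$ cannot be in band with its periastron outside
$r_{\rm R}$, at any eccentricity. For a solar-type star, which has
$r_{\rm R}\simeq34M$, this requires $e<0.92$.

\subsection{Number of detectable sources}

A source with $\rho<10$ may still be detected if it is favorably oriented, or
if one of its rare periastron passages falls within the observation. Both
cases are covered by Markov's inequality, because $\rho^2$ is the mean over
the orientation and the date. The detection probability is thus at most
$\min(1,\rho^2/100)$.

Suppose that randomly oriented inspirals of mass $\mu$ are produced at a
steady rate $\Gamma$, with any distribution of eccentricities. By
Eq.~(\ref{e:ceiling}), the expected number detected in one year of data
satisfies
\beq \label{e:N}
  \mathcal{N}\leqslant\Gamma\int_0^\infty
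  \min\left[1,\left(\frac{T_{\rm max}}{t}\right)^{11/4}\right]\ud t
  =\frac{11}{7}\,\Gamma\,T_{\rm max}
  <5.1\left(\frac{\Gamma}{10^{-6}\,{\rm yr}^{-1}}\right)
  \left(\frac{\mu}{M_\odot}\right)^{-3/11}.
\eeq
For $10\,M_\odot$ black holes and the optimistic rate
$\Gamma=10^{-6}\,{\rm yr}^{-1}$ discussed by G19, we get $\mathcal{N}<2.8$. If
these black holes enter with $0.9\leqslant e\leqslant0.98$, the mean number in
band is $\Gamma\Tin>1$, against $0.1$ for circular orbits. For
$0.062\,M_\odot$ brown dwarfs and the rate $\Gamma=10^{-5}\,{\rm yr}^{-1}$ of
Amaro-Seoane (2019), we get $\mathcal{N}<110$.

\section{Discussion and conclusions} \label{s:concl}

We have extended the time in band obtained by G19 to eccentric and inclined
orbits around Sgr~A*. For masses from $0.06$ to $10\,M_\odot$, their time
scale of $10^5$~yr persists at all entry eccentricities up to $0.98$, and it
rises above $10^6$~yr from $e=0.9$ on. The gain never reaches $17.4$, which
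limits the number of sources that a given inspiral rate can supply.

The results hold at three levels of approximation. The S/N bounds
(\ref{e:sandwich}) are valid for any bound Kerr geodesic. The bounds
(\ref{e:main}), (\ref{e:ceiling}), (\ref{e:Myr}) and (\ref{e:N}) are
inequalities at leading PN order, with all harmonics and the whole
instrumental curve included. Equation~(\ref{e:GPN}) corrects the gain through
1.5PN order. We have not bounded its $O(y^2)$ remainder, and we have kept the
other factors of Eq.~(\ref{e:main}) at leading order.

In particular, our treatment of $\Tin$ is not fully relativistic. Orbits that
enter the band with a periastron near $10M$ or below lie outside the domain of
the lower bound, and the ceiling is only indicative for them. This concerns
light primordial black holes and the most eccentric captures. For such orbits,
Eq.~(\ref{e:sandwich}) reduces the S/N to three moments, which a solution of
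the Teukolsky equation could provide.

We have also left out the Galactic foreground, two-body relaxation and tidal
heating. Extra noise cannot invalidate the ceiling (\ref{e:ceiling}) or the
count (\ref{e:N}). It will however shorten the times of Table~\ref{t:times},
mostly for eccentric brown dwarfs, whose entry frequencies are the highest.
These are also the objects most exposed to tidal heating, and including both
effects for them is the natural next step.

\appendix

\section{Computation of the moments} \label{s:moments}

The instantaneous part of the angular integral in Eq.~(\ref{e:Parseval}) is a
scalar formed from the position $\vec{x}$, the velocity $\vec{v}$ and the spin
pseudovector $\vec{S}$. By parity, its term linear in the spin is
$\vec{S}\cdot(\vec{x}\times\vec{v})$ times a function of $|\vec{x}|$,
$|\vec{v}|$ and $\vec{x}\cdot\vec{v}$. The same is true of the radial equation
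of motion. It is therefore enough to treat an equatorial orbit and to replace
$a$ by $a\cos\iota$.

We first use harmonic coordinates, in which the radius is the Boyer-Lindquist
one minus $M$. Until Eq.~(\ref{e:convert}), $p$ and $e$ refer to this radius.
The geodesic is a precessing ellipse (cf. Damour \& Deruelle 1985) of radius
$p/u$, with
\beq
  u=1+e\cos\chi,\qquad \varphi=K\chi,\qquad M\dot\chi=y^{3/2}Nu^2,
\eeq
\beq
  K=1+3y-4s,\qquad N=1-y\left(4u+\tfrac12\eps\right)+s\,(2u+\eps).
\eeq
We put $v\equiv e\sin\chi$, so that $v^2=2u-u^2-\eps$. The time average of a
function $F$ is
\beq \label{e:average}
  \langle F\rangle=\eps^{3/2}\oint\frac{\ud\chi}{2\pi}\,
  \left[1+(4y-2s)(u-\eps)\right]\frac{F}{u^2},
  \qquad\mbox{with}\qquad
  \oint\frac{\ud\chi}{2\pi}\,u^n
  =\sum_{k\leqslant n/2}\frac{n!}{k!^2\,(n-2k)!}\left(\frac x4\right)^k .
\eeq

Five modes $(\ell,m)$ with $m\geqslant0$ contribute. We take them from the
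test-mass limit of Mishra et al. (2015), and add the spin terms that follow
from the acceleration and the multipole moments of Kidder (1995). Up to
constant factors, they are $H_{\ell m}\,{\rm e}^{-\ui m\varphi}$, with
\begin{align}
 H_{22}&=u+N^2(Ku+\ui v)^2-2su^2(u+\ui v)\notag\\
  &\quad+y\left[-5u^2+\tfrac{11}{42}u^3-\tfrac{15}{14}uv^2
  +\tfrac{25}{21}\ui u^2v+\tfrac{9}{14}(u^2+v^2)(u+\ui v)^2\right],\notag\\
 H_{20}&=u-N^2(K^2u^2+v^2)-2su^3
  +y\left[-5u^2+\tfrac{37}{14}u^3-\tfrac{15}{14}uv^2
  -\tfrac{9}{14}(u^2+v^2)^2\right],\\
 H_{21}&=u^2,\qquad H_{33}=8u^3-5u^2+6\eps u+\ui v\,(8u^2+2\eps),\qquad
 H_{31}=5u^2-6\eps u-6\ui\eps v .\notag
\end{align}
The squares of the constant factors, relative to the pair $(2,\pm2)$, are the
weights
\beq
  W_{22}=1,\quad W_{20}=\tfrac13,\quad W_{21}=\tfrac49(y-3s),\quad
  W_{33}=\tfrac{5}{168}y,\quad W_{31}=\tfrac{1}{504}y .
\eeq
Each $H_{\ell m}$ has the form $A_0+\ui vB_0$, where $A_0$ and $B_0$ are real
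polynomials in $u$. Since $\partial_\chi u=-v$ and $\partial_\chi v=u-1$, the
operator $\ui My^{-3/2}\,\ud/\ud t$ preserves the form
$(A+\ui vB)\,{\rm e}^{-\ui m\varphi}$. It acts by
\beq \label{e:rec}
  A_{j+1}=Nu^2\left[mKA_j+(1-u)B_j+v^2\,\partial_uB_j\right],\qquad
  B_{j+1}=Nu^2\left[mKB_j-\partial_uA_j\right].
\eeq
Apart from the tail, Eq.~(\ref{e:Parseval}) thus becomes
\beq \label{e:Mpoly}
  \Mom_{2j-2}=\frac{2\mu^2}{5M^{2j}}\,y^{3j+2}\sum_{\ell m}W_{\ell m}
  \left\langle A_j^2+v^2B_j^2\right\rangle .
\eeq
At leading order, $j=2,3,4$ give the polynomials (\ref{e:Pn}). For $\Mom_4$,
three applications of Eq.~(\ref{e:rec}) yield
\begin{align}
 A_3^{22}&=60u^7-80u^6+36\eps u^5\notag\\
  &\quad+\tfrac{y}{42}\left[8610u^9-92246u^8+132160u^7-10080u^6
   +\eps\,(8400u^7-58324u^6+4536u^5)+1536\eps^2u^5\right]\notag\\
  &\quad+s\left[-90u^9+514u^8-920u^7+320u^6+\eps\,(120u^7+12u^6-144u^5)
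   +108\eps^2u^5\right],\notag\\
 B_3^{22}&=-45u^6-20u^5+6\eps u^4
  +\tfrac{y}{42}\left[6720u^8+28000u^7-840u^6+\eps\,(7980u^6-5376u^5)
   +216\eps^2u^4\right]\notag\\
  &\quad+s\left[-90u^8+70u^7+320u^6-\eps\,(255u^6+8u^5)+18\eps^2u^4\right],
   \notag\\
 B_3^{20}&=15u^6-20u^5+6\eps u^4
  +\tfrac{y}{42}\left[-16380u^8+15120u^7+14280u^6-\eps\,(8820u^6+5376u^5)
   +216\eps^2u^4\right]\notag\\
  &\quad+s\left[210u^8-210u^7-160u^6+\eps\,(165u^6-8u^5)+18\eps^2u^4\right],
   \qquad A_3^{20}=0,\notag\\
 A_3^{21}&=45u^8-80u^7+36\eps u^6,\qquad
 B_3^{21}=-60u^7+70u^6-24\eps u^5,\notag\\
 A_3^{33}&=525u^8-560u^7+\eps\,(294u^6-28u^5)+12\eps^2u^4,\qquad
 B_3^{33}=-420u^7-350u^6+84\eps u^5,\notag\\
 A_3^{31}&=225u^8-400u^7+\eps\,(126u^6+84u^5)-36\eps^2u^4,\qquad
 B_3^{31}=-300u^7+350u^6-84\eps u^5 .
\end{align}
Averaging with Eq.~(\ref{e:average}) gives $P_4$, $S_4$ and the
harmonic-coordinate 1PN term $\hat Q_4$ of Table~\ref{t:coef}. The
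Boyer-Lindquist parameters are obtained by multiplying $p$ by $1+(1+x)y$ and
$x$ by $1-2\eps y$. This changes only the 1PN term:
\beq \label{e:convert}
  Q_4=\hat Q_4+(11+8x)P_4+2x\eps P_4' .
\eeq

\begin{table}
\caption{Coefficients of $(x/4)^k$ in the polynomials entering $\Mom_4$. The
part of $Q_4$ due to the modes $\ell=3$ is denoted by $Q_4^{\rm oct}$.}
\label{t:coef}
\centering
\begin{tabular}{crrrrr}
\hline\hline
$k$ & $5376\,P_4$ & $5376\,\hat Q_4$ & $5376\,Q_4$ & $-384\,S_4$ &
$16128\,Q_4^{\rm oct}$\\
\hline
0 & 5376 & $-49613$ & 9523 & 3842 & 110717\\
1 & 928424 & $-14602366$ & $-2360822$ & 513772 & 21562390\\
2 & 25737320 & $-575987958$ & $-167645982$ & 12771588 & 748690758\\
3 & 189919072 & $-5624705724$ & $-1984284380$ & 119841800 & 7769756364\\
4 & 411347440 & $-14820698634$ & $-5485744698$ & 561620052 & 27896474634\\
5 & 223758640 & $-5922075852$ & $-1223144412$ & 1109143896 & 34000420860\\
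6 & 13885200 & 4239651948 & 2768942428 & 623229656 & 11411529780\\
7 & 0 & 529176600 & 307013400 & 41036400 & 465395400\\
\hline
\end{tabular}
\end{table}

Two independent tests are available. First, for $j=1$ the same procedure gives
\beq
  Q_0=-\tfrac{1247}{336}-\tfrac{9181}{672}x+\tfrac{809}{128}x^2
      +\tfrac{8609}{5376}x^3,\qquad
  S_0=-\tfrac{73}{12}-\tfrac{823}{24}x-\tfrac{949}{32}x^2-\tfrac{491}{192}x^3,
\eeq
in agreement with Eq.~(32) of Sago \& Fujita (2016). Second, the squared
logarithm in the 7PN luminosity contains the $\ell=2$ and $\ell=3$ parts of
$\Mom_4$ with the weights $107^2$ and $65^2$. After conversion to the
azimuthal frequency and the time eccentricity, its coefficient must be
\beq
  \mathcal{R}_{7L2}=\frac{32}{11025\,\eps^{21/2}}
  \left[107^2\left(Q_4+35xP_4+6x\eps P_4'\right)
  -\left(107^2-65^2\right)Q_4^{\rm oct}\right].
\eeq
With Table~\ref{t:coef}, this reproduces all eight test-mass coefficients
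found by Munna \& Evans (2020).

\section{Elementary inequalities} \label{s:ineq}

\subsection{Proof of Eq.~(\ref{e:domain})}

Let $\kappa_0\equiv\kappa_-(0)$ and $Z\equiv P_6/P_4$. For
$\mu\geqslant0.06\,M_\odot$ we have $r_{\rm c}>26.15M$, $\kappa_0<0.105$ and
$p_-(0)>25.8M$. The definitions give
\beq
  \left(\frac{p_-(e)}{p_-(0)}\right)^8
  =\frac{(1+\kappa_0)\,w}{w^{3/11}+\kappa_0Z}.
\eeq
Since $w^{3/11}\leqslant1+\tfrac{3}{11}(w-1)$, this ratio is at least one as
soon as $w-1\geqslant0.13\,(Z-1)$. Now $Z<41$, and $Z\leqslant1+70x$ because
the coefficients of $(1+70x)P_4-P_6$ have nonnegative partial sums. It is thus
enough to show that $w-1\geqslant\min(9.1x,\,5.2)$.

On $0\leqslant x\leqslant0.6$, $w$ is no smaller than the concave function
$\eps^{3/2}(1+43x)$, which lies above its chord and hence above $1+9.6x$. On
$0.6\leqslant x\leqslant0.81$, we have $w\geqslant0.19^{3/2}P_4(0.6)>24$. For
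$x\geqslant0.81$, we have $xw'/w\leqslant6-3x/(2\eps)<0$. There $w$ and $p_0$
decrease and $\kappa_-$ increases, with $w>8.6$ up to $e=0.98$. This proves
the claim. It also shows that $w\geqslant1$, whence
$\kappa_-\leqslant41\kappa_0<4.4$.

\subsection{Proof of Eq.~(\ref{e:tau})}

On a power of $\eta$, the operator (\ref{e:ODE}) acts as
\beq
  768\,\eta^3\mathcal{L}\eta^k=-425k\,\eta^{k+1}+(1440+546k)\,\eta^{k+3}
  -(672+121k)\,\eta^{k+5}.
\eeq
It follows that
\beq
  \eta^3\mathcal{L}\bar\tau=\frac{2550+g(\eta)}{2560},\qquad
  g=\eta^2\left(2389-9340\eta+10596\eta^2+88\eta^3-5551\eta^4
  +1828\eta^5\right).
\eeq
By Descartes' rule of signs, $\ud g/\ud\eta$ has at most four positive roots.
It changes sign in $(0.29,0.30)$, $(0.60,0.61)$, $(0.88,0.89)$ and
$(1,\infty)$. To the nearest integer, $g$ equals $45$, $15$ and $55$ at the
first three roots, while $g(0)=0$ and $g(1)=10$. Hence
$0\leqslant g\leqslant56$ on $[0,1]$, and
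\beq
  \mathcal{L}(0.982\,\bar\tau)\leqslant\eps^{-3/2}\leqslant
  \mathcal{L}(1.004\,\bar\tau).
\eeq
The comparison property of $\mathcal{L}$ then gives Eq.~(\ref{e:tau}).

\section*{References}
\begin{description}
\item Amaro-Seoane, P. 2019, Phys. Rev. D, 99, 123025 (arXiv:1903.10871)
\item Amaro Seoane, P., Lin, Y., \& Tzanavaris, K. 2024, arXiv:2403.12134
\item Arun, K. G., Blanchet, L., Iyer, B. R., \& Qusailah, M. S. S. 2008, Phys. Rev. D, 77, 064034
\item Barack, L., \& Cutler, C. 2004, Phys. Rev. D, 69, 082005
\item Berry, C. P. L., \& Gair, J. R. 2013, MNRAS, 429, 589
\item Blanchet, L., \& Sch\"afer, G. 1993, Class. Quantum Grav., 10, 2699
\item Bondani, S., et al. 2023, arXiv:2303.12868
\item Caputo, A., \& Domcke, V. 2026, arXiv:2607.26127
\item Damour, T., \& Deruelle, N. 1985, Ann. Inst. Henri Poincar\'e A, 43, 107
\item Freitag, M. 2003, ApJ, 583, L21
\item Gourgoulhon, E., Le Tiec, A., Vincent, F. H., \& Warburton, N. 2019, A\&A, 627, A92 (G19)
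\item Kidder, L. E. 1995, Phys. Rev. D, 52, 821
\item Mandel, I. 2021, Res. Notes AAS, 5, 223
\item Miller, M. C. 2002, ApJ, 581, 438
\item Mishra, C. K., Arun, K. G., \& Iyer, B. R. 2015, Phys. Rev. D, 91, 084040
\item Munna, C., \& Evans, C. R. 2019, Phys. Rev. D, 100, 104060 (arXiv:1909.05877)
\item Munna, C., \& Evans, C. R. 2020, Phys. Rev. D, 102, 104006 (arXiv:2009.01254)
\item Peters, P. C. 1964, Phys. Rev., 136, B1224
\item Peters, P. C., \& Mathews, J. 1963, Phys. Rev., 131, 435
\item Randall, L., Shelest, A., \& Xianyu, Z.-Z. 2022, ApJ, 924, 102 (arXiv:2103.16030)
\item Robson, T., Cornish, N. J., \& Liu, C. 2019, Class. Quantum Grav., 36, 105011
\item Ryan, F. D. 1996, Phys. Rev. D, 53, 3064
\item Sago, N., \& Fujita, R. 2016, Prog. Theor. Exp. Phys., 2016, 033E01 (arXiv:1505.01600)
\item Wang, T.-X., Wang, Y., Torres-Orjuela, A., et al. 2026, arXiv:2601.22464
\item Will, C. M., \& Maitra, M. 2017, Phys. Rev. D, 95, 064003
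\item Zwick, L., et al. 2021, MNRAS, 506, 1007 (arXiv:2102.00015)
\end{description}

\end{document}
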